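\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\h}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Coding by $(a,b)$-continued fractions]{A short proof of the coding theorem for $(a,b)$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Katok and Ugarcovici on coding geodesics on the modular surface by $(a,b)$-continued fractions. It uses neither the shape of the attractor nor the bijectivity of the reduction map, and it applies to all parameters. It rests on one observation: during a high excursion of a geodesic, all orbits of the reduction map visit the cusp and leave it in the same way. We also show that the returns to the original cross-section do not always occur in the stated order, find exactly when they do, and correct the cross-section. The Tail Property follows with an explicit Diophantine condition.
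\end{abstract}

\maketitle

\section{Introduction and background}

In \cite{KU3}, Katok and Ugarcovici attached a continued fraction algorithm to each point of the set
\[
\mathcal P=\{(a,b)\mid a\le 0\le b,\ b-a\ge 1,\ -ab\le 1\}.
\]
Let $T(x)=x+1$ and $S(x)=-1/x$ be the generators of $G=PSL(2,\Z)$. The first digit $n(w)$ of an irrational number $w$ is $0$ if $a\le w<b$. Otherwise it is the integer for which
\[
w-n(w)\in[b-1,b)\ \text{ if } w\ge b,\qquad w-n(w)\in[a,a+1)\ \text{ if } w<a.
\]
The remaining digits are those of $ST^{-n(w)}w$. Applying the same transformation to both ends of the geodesic from $u$ to $w$ gives the \emph{reduction map}
\[
R(u,w)=\bigl(ST^{-n(w)}u,\ ST^{-n(w)}w\bigr).
\]
The geodesics in its attractor are called \emph{reduced}, and the digits along a two-sided orbit of $R$ form a \emph{coding sequence}.

The main theorem of \cite{KU}, Theorem 4.1 there, concerns a cross-section of the geodesic flow parametrized by the reduced geodesics. It makes two assertions.
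\begin{enumerate}
\item The returns of a geodesic to the cross-section produce reduced geodesics, and they produce all the reduced geodesics in its $G$-class.
\item The first return acts on coding sequences as the left shift.
\end{enumerate}
Three classical cases had been treated in \cite{KU2}. The proof in \cite{KU} follows the geodesic through the fundamental region, case by case. It relies on the main result of \cite{KU3}: outside an exceptional parameter set $\mathcal E$, the attractor is a finite union of rectangles on which the map is essentially bijective. It also uses several lemmas of \cite{KU3} on the position of these rectangles. A different route to first return theorems, due to Arnoux and Schmidt \cite{AS} (see also \cite{Sch}), starts from a domain of bijectivity and compares an entropy with a volume. It gives conclusions almost everywhere.

Our proof needs none of these inputs. An orbit of $R$ traces a path along the edges of the Farey tessellation. Under a high geodesic such a path must visit either $0$ or $\infty$, and an elementary inequality rules out $0$. Hence all paths under that geodesic merge. For a geodesic without high excursions, we create one in the remote past by moving $u$ slightly. This does not affect the future digits, which depend only on $w$.

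Two qualifications are needed. First, orbits through the boundary of the attractor have to be excluded (Example \ref{hurwitz}); boundary segments and their images are already set aside in \cite[\S3]{KU}. Second, assertion (2) is not always true for the cross-section exactly as defined in \cite{KU} (Example \ref{artin}). We therefore prove both assertions for a simpler cross-section with the same parametrization and the same codes. For the original one we then prove (1) as stated, determine where (2) holds, and obtain (2) in general by moving the offending points.

Several ingredients have precedents. Cross-sections on Farey edges go back to Series \cite{Se}, and continued fractions are studied as paths in the Farey graph in \cite{BHS}. Our region $\Omega$ is a variant of the trapping region of \cite{KU3}. Panti \cite{Pa} derived almost everywhere tail properties from synchronization, for another class of algorithms. Merging in the remote past is the idea behind coupling from the past \cite{PW}.

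The paper is organized as follows. Section 2 fixes notation. In Section 3 we define reduced geodesics and the cross-section, and show that $R$ moves forward along the geodesic. Section 4 contains the coding theorem (Theorem \ref{coding}), and Section 5 transfers it to the cross-section of \cite{KU}. In Section 6 we show that the conclusions hold for almost every geodesic, even when $(a,b)\in\mathcal E$, and we deduce the Tail Property.

\section{Geodesic flow and the Farey tessellation}

Let $\h$ be the upper half-plane, $M=G\backslash\h$ the modular surface, and $\pi:S\h\to SM$ the projection of unit tangent bundles. We write $\g=(u,w)$ for the geodesic in $\h$ from $u$ to $w$, and $\bar\g$ for its projection to $M$. End points are irrational unless stated otherwise, and subsets of the $(u,w)$-plane are understood to consist of such pairs. The parameter $(a,b)\in\mathcal P$ is fixed and arbitrary.

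The \emph{Farey edges} are the $G$-images of the imaginary axis. They are the lines $\Re z\in\Z$ and the half-circles joining $p/q$ to $p'/q'$ with $|pq'-p'q|=1$, and no two of them cross. Such a half-circle has Euclidean diameter $1/|qq'|$. Consequently, for each $\varepsilon>0$, a geodesic $\g$ meets only finitely many edges that are vertical or have diameter greater than $\varepsilon$. It meets each edge at most once.

\section{The reduction procedure}

Let $\Omega=\{(u,w): |u|<1<|u-n(w)|\}$. This set is the union of
\begin{align*}
\Omega^+&=(-1,0)\times[b,\infty)\ \cup\ (0,1)\times[b+1,\infty),\\
\Omega^-&=(0,1)\times(-\infty,a)\ \cup\ (-1,0)\times(-\infty,a-1).
\end{align*}
We read off the inequalities
\begin{equation}\label{gap}
w-u>b\ \text{ on }\Omega^+,\qquad w-u<a\ \text{ on }\Omega^-.
\end{equation}

\begin{lem}\label{trap}
$R\Omega\subset\Omega$.
\end{lem}

\begin{proof}
Let $(u,w)\in\Omega$, $n=n(w)$ and $x=w-n$. Then $R(u,w)=(u_1,w_1)$ with $u_1=1/(n-u)$ and $w_1=-1/x$.

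On $\Omega^+$ we have $u_1\in(0,1)$ and $x\in[b-1,b)$. If $x>0$, then $w_1<-1/b\le a$. If $x<0$, then $w_1\ge 1/(1-b)\ge b+1$.

On $\Omega^-$ we have $u_1\in(-1,0)$ and $x\in[a,a+1)$. If $x<0$, then $w_1\ge-1/a\ge b$. If $x>0$, then $w_1<-1/(1+a)\le a-1$.
\end{proof}

\begin{defn}
A geodesic $\g$ is \emph{reduced} if it is the term $\g_0$ of a sequence $(\g_k)_{k\in\Z}$ in $\Omega$ with $R\g_k=\g_{k+1}$. If $\g_k=(u_k,w_k)$, the digits $n_k=n(w_k)$ form a \emph{coding sequence} of $\g$. The set of reduced geodesics is denoted by $\Lambda$. A reduced geodesic $(u,w)$ is \emph{interior} if $(u',w)\in\Lambda$ for all irrational $u'$ near $u$.
\end{defn}

\begin{rem}\label{same}
This remark only reconciles our definition with that of \cite{KU}, and it is not used in the proofs. A point of $\Omega$ has at most two preimages in $\Omega$, so $\Lambda=\bigcap_{k\ge0}R^k\Omega$. Let $F$ be the map that applies $T$, $S$ or $T^{-1}$ to $(u,w)$ according as $w<a$, $a\le w<b$ or $w\ge b$. The attractor is defined in \cite[\S3]{KU3} as $D_{a,b}=\bigcap_{k\ge0} F^k\Theta$, where $\Theta$ is an explicit union of rectangles with $F\Theta\subset\Theta$. The reduced set of \cite{KU} is $\Lambda_{a,b}=S(D_{a,b}\cap\{a\le w\le b\})$.

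Disregard at first the countably many lines $w\in Ga\cup Gb$. The part of $\Theta$ in the strip $a\le w<b$ is
\[
(-\infty,-1)\times[b-1,b)\ \cup\ (1,\infty)\times[a,a+1),
\]
without the first piece if $a=0$ and without the second if $b=0$. By the proof of Lemma \ref{trap}, its image $\Theta'$ under $S$ satisfies $R^2\Omega\subset\Theta'\subset\Omega$. The map induced by $F$ on $\Theta'$ is $R$. No backward $F$-orbit in $\Theta$ avoids the strip, because repeated translations lead out of $\Theta$. Hence $\Lambda_{a,b}=\Lambda$ off these lines.

Finally, $n(\cdot)$ is right-continuous, and a given $u$ allows at most $2^k$ pasts of length $k$. So $\Lambda$ is closed under limits $w'\downarrow w$ with $u$ fixed. Therefore every point in the topological interior of $\Lambda_{a,b}$ is interior in our sense.
\end{rem}

Each $\g\in\Omega$ has $uw<0$ or $|u|<1<|w|$, so it meets a line $\Re z\in\Z$. Its \emph{cross-section point} $z(\g)$ is the first point at which it does so. Let $\varphi(\g)$ be the unit tangent vector to $\g$ at $z(\g)$. Our cross-section is
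\[
\Sigma_{a,b}=\pi\circ\varphi(\Lambda)\subset SM.
\]

It is convenient to keep the geodesic fixed and record the group elements.

\begin{defn}
A \emph{chain} over $\g=(u,w)$ is a sequence $(g_k)$ in $G$, indexed by $k\ge0$ or by $k\in\Z$, such that
\[
g_k\g\in\Omega,\qquad g_{k+1}=ST^{-n(g_kw)}g_k .
\]
Its \emph{points} are $z_k=g_k^{-1}z(g_k\g)\in\g$, and its \emph{cusps} are $r_k=g_k^{-1}\infty$.
\end{defn}

Three facts are immediate.
\begin{itemize}
\item The successor of a term depends only on that term and on $w$.
\item For $h\in G$, the sequence $(g_kh^{-1})$ is a chain over $h\g$, with cusps $hr_k$.
\item $g\g$ is reduced if and only if $g$ belongs to a two-sided chain over $\g$.
\end{itemize}

\begin{lem}\label{order}
In any chain over $\g$, the point $z_{k+1}$ comes strictly after $z_k$; in particular, the terms of the chain are distinct. Consecutive cusps are joined by a Farey edge. Moreover, $r_k\to w$ as $k\to+\infty$, and in a two-sided chain $r_k\to u$ as $k\to-\infty$.
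\end{lem}

\begin{proof}
For the first two claims we may assume $g_k=1$. Put $n=n(w)$. Then $r_k=\infty$ and $r_{k+1}=n$ are joined by a Farey edge. Let $\g\in\Omega^+$; the case of $\Omega^-$ is the mirror image. If $u<0$, then $\Re z_k=0$. If $u>0$, then $\Re z_k=1$ and $n\ge2$. In both cases $\Re z_k\le n-1$.

The geodesic $R\g$ starts in $(0,1)$, so $z(R\g)$ lies on $\Re z=0$ or on $\Re z=1$. The map $T^nS$ takes these lines to the line $\Re z=n$ and to the half-circle over $[n-1,n]$. Hence $\Re z_{k+1}>n-1$. Since $\g$ runs from left to right, $z_{k+1}$ comes after $z_k$.

In general, $z_k$ lies on a Farey edge with end point $r_k$. These edges are distinct, so their diameters tend to $0$ as $|k|\to\infty$. Thus $|z_k-r_k|\to0$ and $\Im z_k\to0$. Being monotone along $\g$, the points $z_k$ tend to its ends, and so do the cusps.
\end{proof}

For a reduced geodesic with $g_0=1$, the two limits say that
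\[
w=n_0-\cfrac1{n_1-\cfrac1{\ddots}}\,,\qquad \frac1u=n_{-1}-\cfrac1{n_{-2}-\cfrac1{\ddots}}\,.
\]
So a coding sequence determines its geodesic.

\section{Symbolic coding of geodesics}

Call a pair of real numbers $(u,w)$ \emph{tall} if
\[
uw<0\qquad\text{and}\qquad a<\frac1u-\frac1w<b.
\]
A tall pair has $w>-1/a\ge b$ if $w>0$, and $w<-1/b\le a$ if $w<0$. If $a\ne0$, every pair with $u<-2/|a|$ and $w>2/|a|$ is tall. If $b\ne0$, so is every pair with $u>2/b$ and $w<-2/b$.

\begin{lem}\label{tall}
Let $\g=(u,w)$ be tall. Suppose that a chain over $\g$ has a finite cusp $r_k$ of the same sign as $u$. Then $g_{j+1}=ST^{-n(w)}$ for some $j>k$. In particular, every two-sided chain over $\g$ contains $ST^{-n(w)}$.
\end{lem}

\begin{proof}
The cusps tend to $w$. So there is a first $j>k$ for which $r_j$ is outside the open half-line, $(-\infty,0)$ or $(0,\infty)$, that contains $u$. The Farey edge from $r_{j-1}$ to $r_j$ does not cross the imaginary axis, so $r_j$ is $0$ or $\infty$.

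If $r_j=0$, then $g_j=T^mS$ for some $m\in\Z$, and $g_jw-g_ju=1/u-1/w\in(a,b)$. This contradicts \eqref{gap}. Hence $r_j=\infty$ and $g_j=T^m$ for some $m\in\Z$.

If $u<0<w$, then $T^m\g$ runs from left to right, so it lies in $\Omega^+$, and both $w$ and $w+m$ are at least $b$. If $w<0<u$, then $T^m\g\in\Omega^-$, and both are less than $a$. Either way $n(w+m)=n(w)+m$, and $g_{j+1}=ST^{-n(w)}$.

The last claim follows because $r_k\to u$ as $k\to-\infty$.
\end{proof}

\begin{prop}\label{key}
If $\g=(u,w)$ is an interior reduced geodesic, then every two-sided chain over $\g$ contains the identity.
\end{prop}

\begin{proof}
Let $g_0=1,g_1,g_2,\dots$ be the chain over $\g$ that starts at the identity. It depends only on $w$. Its cusps are rational or infinite and tend to $w$. So we can choose an open interval $U\ni u$ that contains none of them, and such that $(u',w)\in\Lambda$ for all irrational $u'\in U$.

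Let $(h_k)$ be a two-sided chain over $\g$. By Lemma \ref{order}, we can fix $k$ such that the cusps of $h_k$ and $h_{k+1}$ lie in $U$. Since $h_k\g\in R\Omega$, we have $h_kw=-1/x$ with $x\in[a,b)$.

Suppose that $h_kw>0$. Then $a\neq0$. Put $h=T^mh_k$, where $m\ge0$ is so large that $hw>2/|a|$. As $h^{-1}\infty\in U$, there is an irrational $u'\in U$ with $hu'<-2/|a|$. If instead $h_kw<0$, then $b\ne0$, and we choose $m\le0$ and $u'\in U$ with $hw<-2/b$ and $hu'>2/b$. In both cases $\g'=(u',w)$ is reduced, $h\g'$ is tall, and $n(hw)=n(h_kw)+m$.

Since $\g'$ is reduced, $(g_j)_{j\ge0}$ extends to a two-sided chain $(g_j)_{j\in\Z}$ over $\g'$. Apply Lemma \ref{tall} to the chain $(g_jh^{-1})$ over $h\g'$. It gives an index $j$ with
\[
g_j=ST^{-n(hw)}h=ST^{-n(h_kw)}h_k=h_{k+1}.
\]
The cusp of $h_{k+1}$ lies in $U$, so $j<0$. Successors depend only on $w$, and therefore $h_{k+1-j}=g_0=1$.
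\end{proof}

\begin{thm}\label{coding}
Let $(a,b)\in\mathcal P$, and let $(\g_k)_{k\in\Z}$ be an orbit of $R$ consisting of interior reduced geodesics. Put $\g=\g_0$, and let $(g_k)$ be the chain with $g_0=1$ and $g_k\g=\g_k$ given by this orbit. Up to a shift of the index, it is the only two-sided chain over $\g$. Moreover:
\begin{enumerate}
\item The geodesic $\bar\g$ meets $\Sigma_{a,b}$ exactly at the points $z_k$. The return at $z_k$ produces the reduced geodesic $\g_k$, and every reduced geodesic $G$-equivalent to $\g$ is one of the $\g_k$.
\item The first return after $z_k$ takes place at $z_{k+1}$, and it corresponds to the left shift of the coding sequence.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(h_i)$ be a two-sided chain over $\g$. For each $k$, Proposition \ref{key} applies to the chain $(h_ig_k^{-1})$ over $\g_k$, and shows that $(h_i)$ contains $g_k$. The terms of a chain are distinct and each determines the next, so $(h_i)$ is a shift of $(g_k)$. Consequently
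\begin{equation}\label{all}
\{g\in G: g\g\in\Lambda\}=\{g_k:k\in\Z\}.
\end{equation}

(1) A unit vector $v$ tangent to $\g$ projects into $\Sigma_{a,b}$ if and only if there is $g\in G$ with $g\g\in\Lambda$ and $gv=\varphi(g\g)$. By \eqref{all}, this means that $g=g_k$ and $v$ is based at $z_k$, for some $k$. The last claim of (1) is also contained in \eqref{all}.

(2) By Lemma \ref{order}, the points $z_k$ are distinct and occur in the order of their indices. So each return determines its reduced geodesic, and the first return replaces $\g_k$ by $\g_{k+1}$. Their coding sequences, unique by the first part of the proof, are $(n_{k+i})_{i\in\Z}$ and $(n_{k+1+i})_{i\in\Z}$.
\end{proof}

\begin{cor}
If $\g$ is as in Theorem \ref{coding}, the coding sequence of any reduced geodesic equivalent to $\g$ is a shift of that of $\g$.
\end{cor}

\begin{example}\label{hurwitz}
The classical exception for nearest-integer continued fractions shows that boundary orbits cannot be admitted in general. Let $(a,b)=(-\frac12,\frac12)$ and $\tau=\frac{3+\sqrt5}2$. The geodesics $(1/\tau,\tau)$ and $(-1/\tau,-\tau)$ lie in $\Omega$ and are fixed by $R$, with digits $3$ and $-3$. They are different orbits, although $T^{-2}ST^{-1}$ maps the first to the second.
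\end{example}

\section{The circular cross-section}

The cross-section $C_{a,b}$ of \cite{KU} is defined like $\Sigma_{a,b}$, but with another point $z^*(\g)$ in place of $z(\g)$. If $|w|>1$, then $z^*(\g)$ is the intersection of $\g$ with the circle $|z|=1$. If $|w|<1$, it is the first intersection of $\g$ with one of the circles $|z\pm1|=1$. Put $z_k^*=g_k^{-1}z^*(\g_k)$, and let
\[
B=\{(u,w)\in\Omega:\ |n(w)|=1,\ |w|>1,\ |u+w|-2uw\le2\}.
\]

\begin{prop}\label{circular}
Let $(\g_k)$ be as in Theorem \ref{coding}.
\begin{itemize}
\item[(i)] Assertion (1) holds for $C_{a,b}$, with $z_k^*$ in place of $z_k$.
\item[(ii)] The point $z^*_{k+1}$ comes strictly after $z_k^*$ if and only if $\g_k\notin B$. Hence assertion (2) holds for $C_{a,b}$ if the orbit avoids $B$. It fails if the orbit meets $B$ and $\bar\g$ is not closed.
\item[(iii)] Modify $C_{a,b}$ by using $z(\g)$ instead of $z^*(\g)$ for $\g\in B$ only. Then both assertions hold.
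\end{itemize}
\end{prop}

\begin{proof}
The proof of assertion (1) did not depend on the choice of the cross-section point. This gives (i) and the first half of (iii).

For (ii), we may take $k=0$ and, by symmetry, $\g\in\Omega^+$. Put $n=n(w)$. If $|w-n|<1$, then $R\g$ ends outside $[-1,1]$, and $z_1^*$ is the point where $\g$ enters the disc $|z-n|<1$. Otherwise $w-n>1$, and $R\g$ runs from $(0,1)$ to $(-1,0)$. Then $z^*(R\g)$ lies on $|z-1|=1$, and $\Re z_1^*=n-\frac12$. In both cases $\Re z_1^*>n-1$.

We always have $\Re z_0^*<1$. If $w<1$, then $u<0$ and $\Re z_0^*<0$. So $z^*_0$ precedes $z^*_1$ unless $n=1$ and $w>1$.

In the remaining case, $z_0^*$ lies on $|z|=1$, and $z_1^*$ is the point where $\g$ enters the disc $|z-1|<1$ or the half-plane $\Re z>\frac12$. A point of the unit circle is outside the closure of either region exactly when its real part is less than $\frac12$. The equation of $\g$ is $|z|^2-(u+w)\Re z+uw=0$, so
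\[
\Re z_0^*=\frac{1+uw}{u+w}.
\]
This is less than $\frac12$ if and only if $u+w-2uw>2$, that is, $\g\notin B$. If $\bar\g$ is not closed, different points of $\g$ give different vectors in $SM$. In that case a return that is not later than $z_0^*$ cannot be the first return after it. This proves (ii).

For (iii), keep the same normalization. If $\g\in B$, its new point has real part $0$, and the next point has real part greater than $n-1=0$ under either rule. If $\g\notin B$ and $R\g\in B$, the next point has real part $n>\Re z_0^*$. If neither geodesic is in $B$, then (ii) applies.
\end{proof}

When the digits $\pm1$ do not occur, as for $(a,b)=(-\frac12,\frac12)$ and $(-1,0)$, the set $B\cap\Lambda$ is empty and no modification is needed.

\begin{example}\label{artin}
For $(a,b)=(-1,1)$ one has
\[
\Lambda=(-1,0)\times(1,\infty)\ \cup\ (0,1)\times(-\infty,-1),
\]
and all reduced geodesics are interior. Every $(u,w)$ near $(-0.1,\,1.1)$ lies in $B$. Here $\Re z_0^*\approx0.89$ and $\Re z_1^*\approx0.11$, so the return that corresponds to the left shift takes place \emph{before} the initial one. Accordingly, the formula for the return time at the end of \cite[\S4]{KU} gives a negative value, about $-1.55$.
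\end{example}

\section{Generic geodesics and the Tail Property}

For $(a,b)\notin\mathcal E$, it is known from \cite{KU3} that almost every geodesic can be reduced and that the boundary of $\Lambda_{a,b}$ is negligible. We now obtain the almost everywhere statements directly from Lemma \ref{tall}, for all parameters.

Call an irrational $x$ \emph{well approximable} if on each side of $x$ there are fractions $p/q$ with $q^2|x-p/q|$ arbitrarily small. This holds when the regular partial quotients $a_k$ of $x$ are unbounded along both even and odd $k$, and hence for almost every $x$. Indeed, by the Borel--Bernstein theorem \cite[Theorem 30]{Kh}, the inequality $a_k\ge\psi(k)$ holds infinitely often for almost every $x$ if $\sum1/\psi(k)=\infty$, and for almost no $x$ otherwise. Take $\psi(k)=k$ for one parity and $\psi(k)=k^2$ for the other.

\begin{lem}\label{gates}
Let $x$ be well approximable, and let $Y\subset\R\cup\{\infty\}$ be a finite set not containing $x$. There are $h\in G$, with $h^{-1}\infty$ arbitrarily close to $x$, such that $(hy,hx)$ is tall for all $y\in Y$. The same is true with $(hx,hy)$ in place of $(hy,hx)$.
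\end{lem}

\begin{proof}
For each reduced fraction $p/q$, the group $G$ contains an element
\[
h(t)=c-\frac1{q^2(t-p/q)},\qquad 0\le c<1.
\]
Let $p/q\to x$ with $q^2|x-p/q|\to0$. Then $hy-c\to0$ for $y\in Y$. Also $hx\to+\infty$ if $p/q>x$, and $hx\to-\infty$ if $p/q<x$. If $a\ne0$, fix an integer $N>2+2/|a|$. Eventually $T^{-N}h$, with $p/q>x$, satisfies the first claim, and $T^Nh$, with $p/q<x$, satisfies the second. If $a=0$, then $b\neq0$, and the mirror argument applies.
\end{proof}

\begin{thm}\label{generic}
Let $(a,b)\in\mathcal P$.
\begin{itemize}
\item[(i)] If $u$ is well approximable, there is exactly one two-sided chain over $\g=(u,w)$, up to a shift.
\item[(ii)] If $w$ is well approximable, any chain over $(y,w)$ and any chain over $(y',w)$ have a common term.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{gates}, there are $h_i\in G$ with $h_i\g$ tall and $c_i=h_i^{-1}\infty\to u$. Put $e_i=ST^{-n(h_iw)}h_i$. Translate $h_i\g$ so that it starts in $(-1,0)$ if it runs to the right, and in $(0,1)$ if it runs to the left. The translate lies in $\Omega$. This gives a chain $\Gamma_i$ over $\g$ whose first cusp is $c_i$ and whose second term is $e_i$.

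For fixed $i$ and large $j$, the point $h_ic_j$ is finite and has the sign of $h_iu$. By Lemma \ref{tall}, $\Gamma_j$ then contains $e_i$, at a later place than $e_j$. Passing to a subsequence, we may assume that the chain starting at $e_{i+1}$ is a proper backward extension of the chain starting at $e_i$, for every $i$. The union of these chains is a two-sided chain. Any other two-sided chain contains every $e_i$, again by Lemma \ref{tall}, and so coincides with it.

(ii) Choose a cusp $r$ of the first chain and a cusp $r'$ of the second. Apply Lemma \ref{gates} with $x=w$ and $Y=\{y,y',r,r'\}$. Then $h(y,w)$ and $h(y',w)$ are tall, and $hy$, $hy'$, $hr$, $hr'$ are finite and have the same sign. By Lemma \ref{tall}, both chains contain $ST^{-n(hw)}h$.
\end{proof}

Assertions (1) and (2) of Theorem \ref{coding}, and Proposition \ref{circular}, were deduced from the uniqueness of the two-sided chain alone. They therefore hold for every reduced geodesic equivalent to one with a well approximable repelling point. In particular, for every $(a,b)\in\mathcal P$, almost every geodesic on $M$ meets $\Sigma_{a,b}$ infinitely often in both directions, and $R$ is a bijection of $\Lambda$ outside a null set.

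\begin{cor}[Tail Property and reduction]
Let $w$ be well approximable. For every $g\in G$, the $(a,b)$-expansions of $w$ and $gw$ have the same tail. If $u$ is also well approximable, then $R^k(u,w)$ is reduced for all large $k$.
\end{cor}

\begin{proof}
Let $g_0=1$ and $g_{k+1}=ST^{-n(g_kw)}g_k$. Since $-ab\le1$, we have $g_1w\notin[a,b)$. So there is $y$ with $g_1(y,w)\in\Omega$, and $(g_k)_{k\ge1}$ is a chain over $(y,w)$. The same construction for $gw$ gives elements $g_l'$ such that $(g'_lg)_{l\ge1}$ is a chain over some $(y',w)$. By Theorem \ref{generic}(ii), $g_k=g'_lg$ for some $k$ and $l$. Hence $g_kw=g_l'(gw)$, and the tails agree.

If $u$ is well approximable, Theorem \ref{generic} shows that some $g_k$ belongs to a two-sided chain over $(u,w)$. Then $R^k(u,w)=g_k(u,w)$ is reduced, and so are all its images under $R$.
\end{proof}

\end{document}
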